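\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[font=small,skip=4pt]{caption}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\title{A conference-matrix construction and\\ infinitely many new orders of D-optimal designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct D-optimal designs directly from conference matrices. If a conference matrix of order $u+1$ exists, then the Ehlich--Wojtas bound is attained at order $(2u+1)^2+1$. If the conference matrix is skew-symmetric, then the Barba bound is also attained at order $u^2+(u+1)^2$. The earlier general constructions at these orders require $u$ to be an odd prime power. Our construction accepts skew-Hermitian conference matrices over the fourth roots of unity, and so gives a D-optimal design whenever $u+1=2^t\prod_j(q_j+1)$ with the $q_j$ odd prime powers. This determines the maximal determinant at infinitely many orders outside the two known families, beginning with $962$. The number of orders up to $x$ at which the Ehlich--Wojtas bound is attained is at least $(\sqrt x/\log x)\exp((c+o(1))(\log\log\log x)^2)$, with $c=0.8178\ldots$, whereas the two known families contain $O(\sqrt x/\log x)$ orders. Existence at every feasible order remains open.
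\end{abstract}

\section{Introduction}
Let $v$ be odd. Ehlich \cite{Eh64} and Wojtas \cite{Wo64} proved that every $\pm1$ matrix $M$ of order $2v$ satisfies
\begin{equation}\label{eq:EW}
 |\det M|\le 2^v(2v-1)(v-1)^{v-1}.
\end{equation}
In the case of equality we call $M$ a D-optimal design. Equality requires $2v-1$ to be a sum of two squares, and we call such orders feasible. For a $\pm1$ matrix $Z$ of order $v$, the corresponding inequality is the Barba bound \cite{Ba33},
\begin{equation}\label{eq:Barba}
 |\det Z|\le \sqrt{2v-1}\,(v-1)^{(v-1)/2}.
\end{equation}
Here equality requires $v=u^2+(u+1)^2$ for an integer $u$. The surveys \cite{BEHO21,EKLO26} describe both problems.

Two infinite families of D-optimal designs are known. Their orders are
\begin{align}
 2v&=2(q^2+q+1), && q\text{ a prime power},\label{eq:KKS}\\
 2v&=2(2q^2+2q+1), && q\text{ an odd prime power}.\label{eq:BW}
\end{align}
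The first is due to Koukouvinos, Kounias and Seberry \cite{KKS91}. The second is due to Whiteman \cite{Wh90} and comes from Brouwer's symmetric designs \cite{Br83}, which also give the only known infinite family attaining \eqref{eq:Barba}; see \cite{NR97}. Both families rely on the field of order $q$. Other orders have been settled individually, mostly by searching for supplementary difference sets \cite{DK12,DK15}. Most recently, Georgiou and Stylianou \cite{GS26} added the order $198$ by a compression-and-lifting search, and Barford \cite{Ba26} found further designs of that order. We add infinitely many orders, by a construction that involves no search.

The construction removes the finite field from the family \eqref{eq:BW}. Its only input is a conference matrix of order $u+1$, either real or skew-Hermitian with entries in $\{0,\pm1,\pm i\}$. Its output is a D-optimal design of order $2(2u^2+2u+1)=(2u+1)^2+1$ (Theorem~\ref{thm:main}). A real skew-symmetric input, equivalently a skew Hadamard matrix, also gives equality in \eqref{eq:Barba} and a symmetric $(2u^2+2u+1,\,u^2,\,u(u-1)/2)$ design. The rows are built in two blocks. The inner products between the blocks depend only on a compression of the second block, that is, on its sums over a partition of the columns into fibres. Each block can therefore be written down separately, using Kronecker products.

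Several ingredients are classical. The division into blocks of $(u+1)^2$ and $u^2$ rows is the division of a symmetric design into its residual and derived parts, and Brouwer's designs \cite{Br83} are the model for the whole construction. The first block substitutes a truncated Hadamard matrix into a weighing matrix, a device used for quasi-residual designs by Ionin \cite{Io01}. The second block is cut from Williamson's Hadamard matrix of order $u(u+1)$ \cite{Wi44}. The passage from complex to real matrices is Cohn's \cite{Co96}. The new step is to partition the columns of Williamson's matrix across its natural blocks. All the required fibre sums are then equal to one, so no affine plane is needed.

Conference orders are much more plentiful than the numbers $q+1$. We obtain a D-optimal design whenever $u+1=2^t\prod_j(q_j+1)$ with the $q_j$ odd prime powers, and in particular at every order $(2^k-1)^2+1$ with $k\ge2$. If $u>1$ is not a prime power, the order lies in neither \eqref{eq:KKS} nor \eqref{eq:BW}. The first such cases are $962$, $5042$ and $6242$, together with $481$, $2521$ and $3121$ for the Barba bound. We know of no earlier construction at any of them. A theorem of Ford \cite{Fo98} then shows that the two earlier families account for a vanishing proportion of the orders at which \eqref{eq:EW} is attained. We do not prove existence at every feasible order. In particular, our designs do not include order $198$, and they are not claimed to arise from supplementary difference sets.

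Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:criterion} reduces the construction to three identities, and Section~\ref{sec:lifts} solves them. Section~\ref{sec:products} supplies the conference matrices. Section~\ref{sec:designs} lists and counts the new orders, and Section~\ref{sec:open} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Put $\mu_4=\{\pm1,\pm i\}$, where $i^2=-1$. We write $A^*$ for the conjugate transpose of $A$, and $I$, $J$ and $\one$ for an identity matrix, an all-ones matrix and an all-ones column. Subscripts give their sizes where necessary. The Kronecker product $A\otimes B$ has blocks $A_{ab}B$.

\subsection{Barba matrices}
A \emph{Barba matrix over $\mu_4$} is a square matrix $Z$ of odd order $v$, with entries in $\mu_4$, such that
\[
 ZZ^*=(v-1)I_v+J_v .
\]
The right-hand side has determinant $(2v-1)(v-1)^{v-1}$, so a real Barba matrix attains \eqref{eq:Barba}.

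The following standard lemma \cite{Co96} allows us to work over $\mu_4$ and still obtain real D-optimal designs.

\begin{lemma}\label{lem:real}
Let $Z=X+iY$ be a Barba matrix over $\mu_4$ of order $v$, with $X$ and $Y$ real. Then
\[
 M=\begin{pmatrix}X+Y&X-Y\\ Y-X&X+Y\end{pmatrix}
\]
is a D-optimal design of order $2v$.
\end{lemma}

\begin{proof}
In each position one of $X,Y$ has entry $\pm1$ and the other has entry $0$, so $M$ is a $\pm1$ matrix. The real and imaginary parts of $ZZ^*$ give $XX^\top+YY^\top=(v-1)I+J$ and $XY^\top=YX^\top$. Hence
\[
 MM^\top=I_2\otimes\bigl((2v-2)I_v+2J_v\bigr),
\]
and $|\det M|=2^v(2v-1)(v-1)^{v-1}$.
\end{proof}

\subsection{Conference matrices}
A real \emph{conference matrix} of order $h$ is a matrix $W$ with zero diagonal, entries $\pm1$ elsewhere, and $WW^\top=(h-1)I$. We use the following extension.

\begin{definition}\label{def:conf}
A \emph{skew conference matrix over $\mu_4$} of order $h$ is a matrix $S$ with zero diagonal and all other entries in $\mu_4$, such that $S^*=-S$ and $SS^*=(h-1)I_h$.
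\end{definition}

A real $S$ satisfies this definition exactly when $I+S$ is a skew Hadamard matrix. If $W$ is a real symmetric conference matrix, then $S=iW$ satisfies it. Every real conference matrix can be made symmetric or skew-symmetric by changing the signs of rows and columns \cite{DGS71}. Thus Definition~\ref{def:conf} covers all real conference orders.

Suppose that $h\ge2$, and put $u=h-1$. The inner product of two distinct rows of $S$ is a vanishing sum of $h-2$ elements of $\mu_4$. Each of them is congruent to $1$ modulo $1+i$, so $h$ is even and $u$ is odd. Index the rows and columns by $0,\ldots,u$. Replacing $S$ by $DSD^*$, where $D=\diag(1,S_{01},\ldots,S_{0u})$, gives the \emph{normalised} form
\begin{equation}\label{eq:normal}
 S=\begin{pmatrix}0&\one^\top\\ -\one&Q\end{pmatrix}.
\end{equation}
A real matrix stays real under this operation.

The next lemma collects the identities for the core $Q$ that are used in the construction.

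\begin{lemma}\label{lem:core}
Let $S$ be normalised, and define the $u\times u$ and $h\times u$ matrices
\[
 C=I_u+Q,\qquad E=\begin{pmatrix}-\one^\top\\ C\end{pmatrix}.
\]
All entries of $C$ and $E$ lie in $\mu_4$, and
\begin{gather*}
 Q^*=-Q,\qquad Q\one=0,\qquad QQ^*=uI_u-J_u,\\
 C\one=\one,\qquad CC^*=hI_u-J_u,\qquad EE^*=hI_h-J_h .
\end{gather*}
\end{lemma}

\begin{proof}
The matrix $Q$ has zero diagonal and all other entries in $\mu_4$, which gives the first assertion. The three identities for $Q$ are blocks of the equations $S^*=-S$ and $SS^*=uI_h$. They imply $C\one=\one$ and $CC^*=I+Q+Q^*+QQ^*=hI-J$. Finally, the first row of $E$ has squared norm $u=h-1$ and inner product $-1$ with every row of $C$.
\end{proof}

\section{Fibre sums and an exact criterion}\label{sec:criterion}

Fix $u\ge1$, and put
\[
 h=u+1,\qquad v=h^2+u^2=2hu+1.
\]
Divide $hu$ column positions into $h$ consecutive blocks of length $u$, called \emph{fibres}. The \emph{compression} of a row of length $hu$ is the list of its $h$ fibre sums. Let
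\[
 L=I_h\otimes J_{h\times u}.
\]
This is an $h^2\times hu$ matrix in which the indicator of each fibre occurs as a row exactly $h$ times.

We look for a Barba matrix on two copies of these positions and one further column. The second block of rows will be the same on both copies. Its inner products with the first block then reduce to fibre sums, as the following criterion shows.

\begin{theorem}\label{thm:criterion}
Let $T$ be an $h^2\times hu$ matrix with entry $0$ wherever $L$ has entry $1$, and with all other entries in $\mu_4$. Let $R$ be a $u^2\times hu$ matrix with entries in $\mu_4$. Then
\begin{equation}\label{eq:Z}
 Z=\begin{pmatrix}\one_{h^2}&L+T&L-T\\ -\one_{u^2}&R&R\end{pmatrix}
\end{equation}
is a Barba matrix over $\mu_4$ of order $v$ if and only if
\begin{enumerate}
\item[\textup{(i)}] $TT^*=uI_h\otimes(hI_h-J_h)$;
\item[\textup{(ii)}] $RR^*=hu\,I_{u^2}$;
\item[\textup{(iii)}] every row of $R$ has compression $(1,\ldots,1)$.
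\end{enumerate}
In that case every row of $Z$ has sum $2u+1$.
\end{theorem}

\begin{proof}
The matrix $Z$ has $h^2+u^2=v$ rows and $1+2hu=v$ columns. Its entries lie in $\mu_4$, because the supports of $L$ and $T$ are complementary. Block multiplication gives
\[
 ZZ^*=\begin{pmatrix}J+2LL^\top+2TT^*&-J+2LR^*\\ -J+2RL^\top&J+2RR^*\end{pmatrix}.
\]
This equals $2huI+J$ if and only if
\[
 LL^\top+TT^*=huI,\qquad RR^*=huI,\qquad RL^\top=J .
\]
Since $LL^\top=uI_h\otimes J_h$, the first equation is (i). The second is (ii). The entries of $RL^\top$ are the fibre sums of the rows of $R$, so the third is (iii). The rows in the first block have sum $1+2u$. By (iii), those in the second block have sum $-1+2h=2u+1$.
\end{proof}

No condition involves both $T$ and $R$. Conditions (ii) and (iii) ask for $u^2$ mutually orthogonal lifts of the single compressed sequence $(1,\ldots,1)$.

\section{Explicit lifts from a conference matrix}\label{sec:lifts}

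In this section $S$ is a normalised skew conference matrix over $\mu_4$ of order $h=u+1\ge2$, and $Q$, $C$ and $E$ are as in Lemma~\ref{lem:core}.

The zero diagonal of $S$ provides exactly the zero pattern required of $T$.

\begin{proposition}\label{prop:T}
The matrix $T=S\otimes E$ has the entries required in Theorem~\ref{thm:criterion} and satisfies condition \textup{(i)}.
\end{proposition}

\begin{proof}
The block of $T$ in position $(a,b)$ is the $h\times u$ matrix $S_{ab}E$. It vanishes if $a=b$ and has entries in $\mu_4$ otherwise. By Lemma~\ref{lem:core}, $TT^*=SS^*\otimes EE^*=uI_h\otimes(hI_h-J_h)$.
\end{proof}

For the second block, start from Williamson's matrix $S\otimes C+I_h\otimes J_u$ \cite{Wi44}. Delete its first block row, negate its first block column, and interchange the two Kronecker factors in what remains. The last operation changes which columns share a fibre, and it is this change that produces condition (iii).

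\begin{proposition}\label{prop:R}
The $u^2\times hu$ matrix
\begin{equation}\label{eq:R}
 R=\bigl(\;C\otimes\one_u\;\bigm|\;C\otimes Q+J_u\otimes I_u\;\bigr)
\end{equation}
has entries in $\mu_4$ and satisfies conditions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:criterion}.
\end{proposition}

\begin{proof}
Index the rows by pairs $(a,x)$ with $1\le a,x\le u$. Index the columns by pairs $(b,y)$, where $0\le b\le u$ is the fibre and $1\le y\le u$ is the position within it. Then
\[
 R_{(a,x),(b,y)}=
 \begin{cases}
  C_{ay},&b=0,\\
  C_{ab}Q_{xy},&b\ne0,\ y\ne x,\\
  1,&b\ne0,\ y=x.
 \end{cases}
\]
All these entries lie in $\mu_4$. Row $(a,x)$ has sum $(C\one)_a=1$ on fibre $0$, and sum $C_{ab}(Q\one)_x+1=1$ on each fibre $b\ne0$. This proves (iii).

In the next calculation every Kronecker factor has order $u$. Expanding \eqref{eq:R} gives
\[
 RR^*=CC^*\otimes(J+QQ^*)+CJ\otimes Q+JC^*\otimes Q^*+uJ\otimes I .
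\]
Since $C\one=\one$, we have $CJ=JC^*=J$. The two middle terms therefore add up to $J\otimes(Q+Q^*)=0$. By Lemma~\ref{lem:core}, the remaining terms give
\[
 RR^*=(hI-J)\otimes uI+uJ\otimes I=hu\,I\otimes I,
\]
which is (ii).
\end{proof}

Joining the two blocks gives the main result.

\begin{theorem}\label{thm:main}
Let $u\ge1$ and $v=u^2+(u+1)^2$.
\begin{enumerate}
\item[\textup{(a)}] Suppose that there is a real conference matrix of order $u+1$ or, more generally, a skew conference matrix over $\mu_4$ of that order. Then there is a D-optimal design of order $2v=(2u+1)^2+1$.
\item[\textup{(b)}] Suppose that there is a skew Hadamard matrix of order $u+1$. Then there is also a $\pm1$ matrix of order $v$ attaining \eqref{eq:Barba}, and a symmetric $(v,\,u^2,\,u(u-1)/2)$ design.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a normalised skew conference matrix $S$ over $\mu_4$ of order $u+1$. By Propositions~\ref{prop:T} and~\ref{prop:R} and Theorem~\ref{thm:criterion}, the matrix \eqref{eq:Z} is a Barba matrix over $\mu_4$. Lemma~\ref{lem:real} gives (a).

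In case (b) we may take $S$ real. Then $Z$ is real and attains \eqref{eq:Barba}. Each row has sum $2u+1$, so it has $(v-2u-1)/2=u^2$ negative entries. If two distinct rows have $\lambda$ negative positions in common, their inner product is $v-4(u^2-\lambda)$. This equals $1$, so $\lambda=u(u-1)/2$. Hence $(J-Z)/2$ is the incidence matrix of a symmetric design with the stated parameters.
\end{proof}

\section{Products of conference matrices}\label{sec:products}

To apply Theorem~\ref{thm:main} we need conference orders $u+1$ for which $u$ is not a prime power. The following lemma is the product construction for amicable Hadamard matrices \cite{Wi44,Wa71}, written over $\mu_4$. A matrix is \emph{monomial} if it has exactly one nonzero entry in each row and column.

\begin{lemma}\label{lem:product}
Let $S_0$ and $S$ be skew conference matrices over $\mu_4$ of orders $h_0$ and $h$. Suppose that $P$ is a monomial matrix with nonzero entries in $\mu_4$ such that $P^2=I$ and $PS_0=-S_0P$. Then
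\[
 S'=P(I+S_0)\otimes S+S_0\otimes I_h
\]
is a skew conference matrix over $\mu_4$ of order $h_0h$.
\end{lemma}

\begin{proof}
The matrix $P$ is unitary and $P^2=I$, so $P^*=P$. Put $K=P(I+S_0)$. Its entries lie in $\mu_4$, and
\[
 K^*=(I-S_0)P=K,\qquad K^2=K^*K=I-S_0^2=h_0I,\qquad KS_0=-S_0K .
\]
Hence $S'=K\otimes S+S_0\otimes I$ is skew-Hermitian. The supports of its two terms partition the off-diagonal positions, and their nonzero entries lie in $\mu_4$. The two terms anticommute, so
\[
 S'S'^*=-K^2\otimes S^2-S_0^2\otimes I=\bigl(h_0(h-1)+h_0-1\bigr)I=(h_0h-1)I. \qedhere
\]
\end{proof}

Over $\mu_4$, every Paley matrix can serve as $S_0$. This includes those with $q\equiv1\pmod4$, which are not available in the real product construction.

\begin{proposition}\label{prop:paley}
Let $t,k\ge0$, and let $q_1,\ldots,q_k$ be odd prime powers, not necessarily distinct. If there is a skew conference matrix $S$ over $\mu_4$ of order $h\ge1$, then there is one of order
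\[
 2^t\,h\prod_{j=1}^k(q_j+1).
\]
It can be chosen real if $S$ is real and every $q_j\equiv3\pmod4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:product} it suffices to find a pair $(S_0,P)$ for each factor. For the factor $2$, take
\[
 S_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad P=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

Now let $q$ be an odd prime power, and let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. Put $\varepsilon=1$ if $q\equiv3\pmod4$ and $\varepsilon=i$ otherwise, so that $\varepsilon^2=-\chi(-1)$. Choose vectors $p_0,\ldots,p_q$ spanning the $q+1$ lines through the origin of $\F_q^2$, and define
\[
 (S_0)_{ab}=\varepsilon\,\chi\bigl(\det(p_a,p_b)\bigr).
\]
This is $\varepsilon$ times Paley's conference matrix \cite{Pa33}, and the choice of $\varepsilon$ makes it skew-Hermitian.

Choose $\nu\in\F_q$ with $\chi(-\nu)=-1$, and put $g=\left(\begin{smallmatrix}0&\nu\\1&0\end{smallmatrix}\right)$. Write $gp_a=t_ap_{\sigma(a)}$, where $\sigma$ is a permutation and $t_a\ne0$. Let $P_0$ be the monomial matrix with entry $\chi(t_a)$ in position $(a,\sigma(a))$. Since $\det g=-\nu$,
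\[
 (P_0S_0P_0^{-1})_{ab}=\chi(t_at_b)\,(S_0)_{\sigma(a)\sigma(b)}
 =\varepsilon\,\chi\bigl(\det(gp_a,gp_b)\bigr)=-(S_0)_{ab}.
\]
Since $g^2=\nu I$, we have $\sigma^2=1$ and $t_at_{\sigma(a)}=\nu$. Thus $P_0^2=\chi(\nu)I=\varepsilon^2I$. The matrix $P=\varepsilon P_0$ therefore satisfies $P^2=I$ and $PS_0=-S_0P$. Both $S_0$ and $P$ are real when $q\equiv3\pmod4$.
\end{proof}

\section{Applications to unresolved orders}\label{sec:designs}

We first check that the orders in Theorem~\ref{thm:main} meet the earlier families only when $u$ is a prime power.

\begin{proposition}\label{prop:new}
Let $u>1$ be odd and not a prime power. Then $(2u+1)^2+1$ is not of the form \eqref{eq:KKS} or \eqref{eq:BW}.
\end{proposition}

\begin{proof}
Equality with \eqref{eq:BW} would force $u=q$. Equality with \eqref{eq:KKS} would give
\[
 (2q+1)^2+1=2(2u+1)^2 .
\]
As $u$ is odd, $2u+1\equiv3\pmod4$ has a prime factor $p\equiv3\pmod4$. The displayed equation makes $-1$ a square modulo $p$, which is impossible.
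\end{proof}

\subsection{A D-optimal matrix of order 962}
The smallest value in Proposition~\ref{prop:new} is $u=15$. We give this case as an explicit recipe.

\begin{corollary}\label{cor:962}
The maximal determinant of a $\pm1$ matrix is $31\cdot480^{240}$ at order $481$ and $2^{481}\cdot961\cdot480^{480}$ at order $962$. A symmetric $(481,225,105)$ design exists.
\end{corollary}

\begin{proof}
Start with $S=(0)$ and apply the map
\[
 S\longmapsto\begin{pmatrix}S&S+I\\ S-I&-S\end{pmatrix}
\]
four times. This map is the case $h_0=2$ of Lemma~\ref{lem:product}. The result is a real skew conference matrix of order $16$, already in the form \eqref{eq:normal}. Its core gives the $256\times240$ matrix $T$ of Proposition~\ref{prop:T} and the $225\times240$ matrix $R$ of Proposition~\ref{prop:R}. Then \eqref{eq:Z} is a real Barba matrix $Z$ of order $481$. The matrix $(J-Z)/2$ is the incidence matrix of the design, and $\left(\begin{smallmatrix}Z&Z\\-Z&Z\end{smallmatrix}\right)$ attains \eqref{eq:EW} at order $962$.
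\end{proof}

\subsection{Infinite families}
The products of Section~\ref{sec:products} give the following unconditional family. Its case $t=0$, $k=1$ is the family \eqref{eq:BW}.

\begin{theorem}\label{thm:family}
Let $h=2^t\prod_{j=1}^k(q_j+1)\ge2$, where $t,k\ge0$ and the $q_j$ are odd prime powers. Then a D-optimal design of order $(2h-1)^2+1$ exists. If every $q_j\equiv3\pmod4$, then the Barba bound is attained at order $h^2+(h-1)^2$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:paley} to the matrix $(0)$ of order one, and then apply Theorem~\ref{thm:main} with $u=h-1$.
\end{proof}

For example, take $h=4^s$ with $s\ge2$. Then $u=(2^s-1)(2^s+1)$ is a product of two coprime integers greater than one. By Proposition~\ref{prop:new}, this subfamily alone gives infinitely many orders outside \eqref{eq:KKS} and \eqref{eq:BW}.

Other known conference matrices give further orders. Skew Hadamard matrices exist at every multiple of four below $356$; see \cite{EKLO26}. Consequently \eqref{eq:EW} is attained at order $r^2+1$, and \eqref{eq:Barba} at order $(r^2+1)/2$, for every positive $r\equiv7\pmod8$ with $r\le703$. Symmetric conference matrices exist at orders $46$ \cite{Ma78}, $66$ \cite{Gr21} and $86$, the last due to Verma as reported in \cite{EKLO26}. Table~\ref{tab:orders} lists the resulting new orders with $u<100$.

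\begin{table}[H]
\centering\small
\caption{D-optimal orders $2v=(2u+1)^2+1$ with $u<100$ obtained outside the families \eqref{eq:KKS} and \eqref{eq:BW}. When the conference matrix of order $u+1$ is skew-symmetric, the Barba bound is also attained at order $v$.}\label{tab:orders}
\begin{tabular}{rrrl@{\qquad}rrrl}
\toprule
$u$&$v$&$2v$&Conference matrix&$u$&$v$&$2v$&Conference matrix\\
\midrule
15&481&962&skew&65&8581&17162&symmetric\\
35&2521&5042&skew&75&11401&22802&skew\\
39&3121&6242&skew&85&14621&29242&symmetric\\
45&4141&8282&symmetric&87&15313&30626&skew\\
51&5305&10610&skew&91&16745&33490&skew\\
55&6161&12322&skew&95&18241&36482&skew\\
63&8065&16130&skew&99&19801&39602&skew\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The number of attained orders}
Let $N(x)$ be the number of orders $n\le x$, with $n\equiv2\pmod4$, at which \eqref{eq:EW} is attained. There are $O(y/\log y)$ prime powers up to $y$, so the families \eqref{eq:KKS} and \eqref{eq:BW} contribute $O(\sqrt x/\log x)$ to $N(x)$.

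To count the new orders we use the following consequence of Ford's work \cite[Theorems 1 and 14]{Fo98}. The idea of applying it to products of Paley orders is due to de Launey and Gordon \cite{LG10}, who used it to count Hadamard orders. An integer $m$ is \emph{squarefull} if $p^2\mid m$ for every prime $p\mid m$.

\begin{lemma}\label{lem:ford}
Let $f\colon\N\to\N$ be multiplicative. Suppose that $\{f(p)-p:p\text{ prime}\}$ is a finite set not containing $0$, and that $\sum_{m\text{ squarefull}}m^\delta/f(m)$ converges for some $\delta>0$. Then the number of distinct values of $f$ not exceeding $y$ is
\[
 \frac{y}{\log y}\exp\bigl((c+o(1))(\log\log\log y)^2\bigr)\qquad(y\to\infty),
\]
where $c=0.8178\ldots$ is an absolute constant.
\end{lemma}

Together with Theorem~\ref{thm:family}, this improves the order of growth of the lower bound for $N(x)$.

\begin{theorem}\label{thm:count}
As $x\to\infty$,
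\[
 N(x)\ge\frac{\sqrt x}{\log x}\exp\bigl((c+o(1))(\log\log\log x)^2\bigr).
\]
In particular, the proportion of the orders counted by $N(x)$ that belong to \eqref{eq:KKS} or \eqref{eq:BW} tends to zero.
\end{theorem}

\begin{proof}
Define a completely multiplicative function by $f(2)=4$ and $f(p)=p+1$ for odd primes $p$. Then $f(p)-p\in\{1,2\}$ and $f(m)\ge m$. Every squarefull integer has the form $a^2b^3$, so
\[
 \sum_{m\text{ squarefull}}\frac{m^{1/4}}{f(m)}\le\sum_{a,b\ge1}a^{-3/2}b^{-9/4}<\infty .
\]
Thus Lemma~\ref{lem:ford} applies. By Theorem~\ref{thm:family}, each value $h\ge2$ of $f$ gives a D-optimal design of order $(2h-1)^2+1\le4h^2$, and distinct values give distinct orders. Take $y=\sqrt x/2$. Since $y/\log y\sim\sqrt x/\log x$ and $\log\log\log y\sim\log\log\log x$, the bound follows.
\end{proof}

\section{Conclusion and further applications}\label{sec:open}
A conference matrix of order $u+1$ is enough to attain the Ehlich--Wojtas bound at order $(2u+1)^2+1$. The design is given by the explicit formulas \eqref{eq:Z} and \eqref{eq:R}, with $T=S\otimes E$, and needs no arithmetic structure on $u$. Any conference order found in the future will therefore give a further D-optimal order. If skew Hadamard matrices exist at all multiples of four, as is conjectured, then Theorem~\ref{thm:main} attains \eqref{eq:EW} at order $r^2+1$ and \eqref{eq:Barba} at order $(r^2+1)/2$ for every $r\equiv7\pmod8$.

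The natural final statement would be that \eqref{eq:EW} is attained at every feasible order. We have neither proved nor disproved it. The present method reaches only orders for which $2v-1$ is a square, so it says nothing about order $222$, for example. It also requires $u$ to be odd. Indeed, condition (iii) of Theorem~\ref{thm:criterion} writes $1$ as a sum of $u$ elements of $\mu_4$, which is impossible for even $u$. Orders such as $442$, where $u=10$, thus need a different block form.

Among odd $u<100$, the values not covered above are $21$, $33$, $57$, $69$, $77$ and $93$. For these, no real conference matrix of order $u+1$ exists, because $u\equiv1\pmod4$ is not a sum of two squares. A skew conference matrix over $\mu_4$ of order $22$ would settle the first of them and give a D-optimal design of order $1850$.

\end{document}
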